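\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Amplification of selection in death-Birth Moran models:\\ The optimality of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a mutant of fitness $r>1$, placed uniformly at random in a Moran model with death-Birth updating on a weighted, possibly directed graph without loops. Tkadlec, Pavlogiannis, Chatterjee and Nowak asked how large its fixation probability can be, and for which $r$ a graph can do better than the complete graph. Using an ancestral selection graph with geometrically many potential parents, we write the fixation probability as the equilibrium density of a branching-coalescing system, and we bound this density by an entropy argument. For $r\ge e$ this shows that the supremum of the fixation probability over all graphs is exactly $1-1/r$. We then prove that there is an absolute constant $r_*$ such that, for $r\ge r_*$ and every population size $N$, the complete graph is the unique maximiser. The best previous threshold was $2N^2$, and it did not apply to weighted complete graphs. Finally, we construct amplifiers for all $1<r<2$; so far amplifiers were known only for $r$ below the golden ratio.
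\end{abstract}

\section{Introduction}

In evolutionary graph theory \cite{LHN} the individuals of a population occupy the $N$ vertices of a weighted graph and place their offspring along its edges. A graph is called an \emph{amplifier} at fitness $r>1$ if a uniformly placed mutant of this fitness is more likely to fix than on the complete graph of the same size. For the complete graph this probability tends to $1-1/r$ as $N\to\infty$.

The effect of the graph depends on the order of birth and death. Under \emph{Birth-death} updating there are graphs on which fixation is almost certain, see \cite{GGGLR} and \cite{PTCN}. Under \emph{death-Birth} updating, where a uniformly chosen individual dies and its neighbours compete for the vacancy, the numerical survey \cite{HT} found no amplifier at all. The first examples are due to Allen et al.\ \cite{Allen}. Their Fan graphs have limiting fixation probability $(1-r^{-3})/2$, and hence amplify for $r<(1+\sqrt5)/2$. Unweighted examples are studied in \cite{Richter}. Svoboda et al.\ \cite{SJTC} build on the Fan, and record it as the strongest known death-Birth amplifier.

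In the opposite direction, Tkadlec et al.\ \cite{TPCN} proved that under death-Birth updating the fixation probability never exceeds $1-1/(r+1)$, and that a graph with a missing edge does not amplify for $r>2N^2$. They left the following questions open.
\begin{itemize}
\item[(Q1)] For given $r$, what is the highest fixation probability that any graph can achieve?
\item[(Q2)] Is there a graph (necessarily a weighted complete one) that amplifies for all $r>1$?
\item[(Q3)] Is amplification possible beyond the golden ratio?
\end{itemize}
Theorem \ref{thmA} answers (Q1) for $r\ge e$, where the supremum is $1-1/r$; for smaller $r$ it gives an upper bound only. Theorem \ref{thmB} answers (Q2) in the negative, and in a form that is uniform in the population size: above an absolute constant, no graph of any size amplifies. Theorem \ref{thmC} answers (Q3) in the affirmative.

Our starting point is the idea of Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger \cite{BGPW}. For Cannings models, they realise the fitness-proportional choice of a parent by rejection sampling. This gives every individual a geometric number of \emph{potential parents} which do not depend on the types, and it expresses the fixation probability through the equilibrium number of potential ancestors. Their construction has its roots in the ancestral selection graphs of Krone and Neuhauser \cite{KN} and of Gonz\'alez Casanova and Span\`o \cite{GS}. In Section \ref{secASG} we carry it over to death-Birth updating. On a general graph the number of potential ancestors is not a Markov chain, so the one-dimensional analysis of \cite{BGPW} is unavailable. In Section \ref{secEntropy} we use instead the memorylessness of the geometric distribution to obtain an entropy inequality in which the graph no longer appears.

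\section{Death-Birth Moran models with selection}

\subsection{The model on a weighted graph}

For $N\ge2$ let $\mathcal P_N$ be the set of irreducible stochastic matrices on $[N]=\{1,\dots,N\}$ with zero diagonal. The entry $P(u,v)$ is the probability that, without selection, a vacancy at $u$ is filled from $v$. A strongly connected weighted graph without loops defines such a matrix by normalising the weights of the edges that point to $u$. For functions $f$ and matrices $M$ we write $f(S)=\sum_{v\in S}f(v)$ and $M(S,S')=\sum_{u\in S,v\in S'}M(u,v)$.

The beneficial type has fitness $r>1$ and the wildtype has fitness $1$. Throughout we put
\[
s:=r-1,\qquad n:=N-1,\qquad \varphi(p):=\frac{rp}{1+sp}.
\]
Let $X_t\subset[N]$ be the set of beneficial vertices at time $t$. Each vertex $u$ is updated at rate $1$. It then becomes beneficial with probability $\varphi(P(u,X_{t-}))$, and wildtype otherwise. This is the usual discrete-time model run with a Poisson clock. By irreducibility, $(X_t)$ is a.s.\ absorbed in $\emptyset$ or $[N]$. We denote by $\pi_v(P,r)$ the probability of absorption in $[N]$ when $X_0=\{v\}$, and set
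\[
\pi(P,r):=\frac1N\sum_v\pi_v(P,r),\qquad \pi^*(r):=\sup_{N\ge2}\ \sup_{P\in\mathcal P_N}\pi(P,r).
\]
For later use we note that $\varphi'(p)=r/(1+sp)^2$ and
\begin{equation}\label{gap}
\varphi(x)=\varphi(p)+\varphi'(p)(x-p)-s\varphi'(p)\frac{(x-p)^2}{1+sx},\qquad x,p\in[0,1].
\end{equation}

\subsection{The ancestral selection process}\label{secASP}

The \emph{ancestral selection process} $(A_t)$ is the following Markov chain on the non-empty subsets of $[N]$. At rate $1$, each $u\in A_t$ is removed, and vertices $V_1,\dots,V_G$ are added. Here the \emph{picks} $V_1,V_2,\dots$ are i.i.d.\ with law $P(u,\cdot)$, and $G$ is independent of them with
\[
\PP(G>i)=(s/r)^i,\qquad i=0,1,\dots
\]
A pick that hits a vertex which is already present has no effect.

\subsection{The fixation probability on the complete graph}

The complete graph corresponds to the matrix $U=U_N$ with off-diagonal entries $1/n$. In this case $|X_t|$ jumps from $k$ to $k+1$ and to $k-1$ at the rates
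\begin{equation}\label{rates}
\lambda_k=\frac{rk(N-k)}{n+sk}\quad\text{and}\quad\mu_k=\frac{k(N-k)}{n+s(k-1)},\qquad 1\le k\le n.
\end{equation}
Solving the corresponding recursion gives the extinction probability $y_k$ from state $k$, and with it the known formula (see \cite{KKK}) for the fixation probability:
\begin{equation}\label{complete}
y_k=\frac{r^{-k}(1+ks/N)-r^{-n}}{1-r^{-n}},\qquad \pi(U_N,r)=\Big(1-\frac1N\Big)\frac{1-r^{-1}}{1-r^{-n}}.
\end{equation}
Taking $N=2$ and $N\to\infty$ shows that $\pi^*(r)\ge\max\{\frac12,1-\frac1r\}$.

\section{Main results}

\subsection{The fixation probability as an equilibrium density}

The following is the counterpart of \cite[Corollary 3.3]{BGPW}.

\begin{proposition}[Duality]\label{propDual}
Let $A_{\rm eq}$ follow a stationary distribution of the ancestral selection process. Then $\pi_v(P,r)=\PP(v\in A_{\rm eq})$ for all $v$, and hence
\[
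\pi(P,r)=\E[|A_{\rm eq}|]/N .
\]
Moreover, $\pi(P,r)$ is non-decreasing in $r$.
\end{proposition}

\subsection{The limits of amplification}

\begin{theorem}[Maximal fixation probability]\label{thmA}
Let $N\ge2$, $P\in\mathcal P_N$, $r>1$ and $\pi=\pi(P,r)$.
\begin{itemize}
\item[a)] If $r\ge e$, then $\pi\le1-1/r$. Consequently, $\pi^*(r)=1-1/r$ for all $r\ge e$.
\item[b)] Let $x_r$ be the solution in $(0,1)$ of $1-x=e^{-rx/s}$. Then $\dfrac{\pi}{1-\pi}\le x_r\,e^{r(1-x_r)}$.
\item[c)] We have $\dfrac{\pi}{1-\pi}\le r-1+\max_{u,v}P(u,v)$.
\end{itemize}
\end{theorem}

By part a) and \eqref{complete}, for $r\ge e$ no graph beats the complete graph by more than $1/N$. For larger $r$ we remove this error altogether.

\begin{theorem}[Optimality of the complete graph]\label{thmB}
There is an absolute constant $r_*<\infty$ such that
\[
\pi(P,r)<\pi(U_N,r)\qquad\text{for all } r\ge r_*,\ N\ge2\text{ and }P\in\mathcal P_N\setminus\{U_N\}.
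\]
\end{theorem}

Neither $e$ nor $r_*$ can be replaced by a number below $2$:

\begin{theorem}[Amplifiers up to fitness $2$]\label{thmC}
There are $P_N\in\mathcal P_N$, arising from undirected weighted graphs, such that $\liminf_{N\to\infty}\pi(P_N,r)\ge\frac12$ for every $r>1$. In particular, for each $r\in(1,2)$ we have $\pi(P_N,r)>\pi(U_N,r)$ for all large $N$.
\end{theorem}

The three theorems are proved in Sections \ref{secEntropy}, \ref{secComparison} and \ref{secPairs}. We first outline the two upper bounds.

\medskip\noindent
Theorem \ref{thmA}: Entropy balance.\\
If $\nu$ is the law of $A_{\rm eq}$, then $\ln\nu(A_t)$ has mean drift zero in equilibrium. We split each jump into its single picks and write the increment of $\ln\nu$ as a telescoping sum over them. The log-sum inequality then removes the entries of $P$. What remains is the average of a fixed function of one variable, taken under a distribution whose mean is known to be $1-1/r$. That function lies below its tangent at $1-1/r$ precisely when $r\ge e$.

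\medskip\noindent
Theorem \ref{thmB}: Comparison of extinction paths.\\
The bounds in \cite{TPCN} come from the probability that the mutant dies before it reproduces. The excess of this probability over its value for $U$ controls a distance between $P$ and $U$. We show that all longer paths to extinction together can cancel only a small fraction of the excess. Since $P$ may be arbitrarily close to $U$, this requires showing that their first-order contributions average out.

\begin{remark}
\begin{itemize}
\item[a)] (Smaller fitness) For $1<r<e$ we do not determine $\pi^*(r)$. Theorem \ref{thmA}b) gives, for instance, $0.5\le\pi^*(3/2)\le0.507$ and $0.5\le\pi^*(2)\le0.545$, where the upper bounds of \cite{TPCN} are $0.6$ and $2/3$. We expect, but have not proved, that $\pi^*(r)=\max\{\frac12,1-\frac1r\}$ for all $r>1$. We do not compute a value for $r_*$.
\item[b)] (Large degrees) By Theorem \ref{thmA}c), unweighted graphs whose minimal degree tends to infinity have fixation probability at most $1-1/r+o(1)$, for every $r>1$.
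\item[c)] (Origin of the tools) Proposition \ref{propDual} is an additive duality in the sense of Harris \cite{Harris}. A related property, the submodularity of the fixation probability in the initial set, was proved by a coupling in \cite{DKPT}. The use of vanishing entropy production to study stationary measures of particle systems goes back to Holley \cite{Holley}.
\end{itemize}
\end{remark}

\section{The ancestral selection graph. Proof of Proposition \ref{propDual}}\label{secASG}

We follow \cite[Section 4]{BGPW}. Attach to each vertex $u$ a rate $1$ Poisson process of update times. Attach to each of these times picks $V_1,V_2,\dots$ with law $P(u,\cdot)$ and marks $Z_1,Z_2,\dots$ that are uniform on $[0,1]$. All these variables are independent.

The parent at this update is $V_i$, where $i$ is the first index for which $V_i$ is beneficial or $Z_i\le1/r$. With $p=P(u,X_{t-})$, the parent is beneficial with probability $p/(p+(1-p)/r)=\varphi(p)$. So this construction yields the process $(X_t)$.

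Put $G=\min\{i:Z_i\le1/r\}$, and call $V_1,\dots,V_G$ the potential parents. The new individual is beneficial if and only if one of its potential parents is. As $G$ is non-decreasing in $r$, so are $X_t$ and $\pi(P,r)$.

Now start from a non-empty set $J$ at time $t$ and go backwards, replacing each vertex at its update times by its potential parents. This gives a copy $(A^J_{t'})_{0\le t'\le t}$ of the ancestral selection process. By induction over the updates,
\[
\{X_t\cap J\ne\emptyset\}=\{A^J_t\cap X_0\neq\emptyset\}.
\]
Take $X_0=\{v\}$, and let $J$ be an independent copy of $A_{\rm eq}$. The event on the right has probability $\PP(v\in A_{\rm eq})$ for all $t$. The probability of the event on the left tends to $\pi_v(P,r)$ as $t\to\infty$. \qed

\section{An entropy inequality for the equilibrium distribution. Proof of Theorem \ref{thmA}}\label{secEntropy}

Let $\nu$ be the law of $A_{\rm eq}$, with $\nu(\emptyset)=0$, and put $m:=\E[|A_{\rm eq}|]=N\pi$. A jump in which $u\in A$ is replaced passes through the sets
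\[
B_0=A\setminus\{u\},\qquad B_i=B_{i-1}\cup\{V_i\},
\]
and ends in $B_G$. None of them contains $u$, because $P(u,u)=0$. For $u\in[N]$ and $B\subset[N]\setminus\{u\}$ define
\[
w_i(u,B):=\sum_{A\ni u}\nu(A)\,\PP(B_i=B\mid B_0=A\setminus\{u\}),\qquad i\ge 0,
\]
and
\[
a:=w_0,\qquad b:=\sum_{i\ge1}\PP(G=i)\,w_i,\qquad c:=\sum_{i\ge0}\PP(G>i)\,w_i .
\]
Among the jumps in which $u$ is replaced, $a(u,B)=\nu(B\cup\{u\})$ is the equilibrium rate of those with $B_0=B$, and $b(u,B)$ is the rate of those with $B_G=B$. Likewise, $c(u,B)$ is the rate of picks made while the current set is $B$. We also put
\[
q(u,B):=P(u,B),\qquad j(u,B):=\sum_{v\in B}P(u,v)\,c(u,B\setminus\{v\}),
\]
so that $j(u,B)$ is the rate of picks that lead to $B$ by adding a new vertex.

In this section, sums without an index run over all pairs $(u,B)$ with $u\notin B$. A term $y\ln(\cdots)$ is read as $0$ if $y=0$.

\begin{lemma}[Balance equations]\label{lemBalance}
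We have $c=a+sb$ and $rb=qc+j$. Moreover,
\[
\sum a=\sum b=\sum j=m,\qquad \sum c=rm,\qquad\sum qc=sm .
\]
\end{lemma}

\begin{proof}
For $i\ge1$ we have $\PP(G>i)=s\,\PP(G=i)$, which gives $c=a+sb$. Next, $\PP(G>i-1)=r\,\PP(G=i)$ and
\[
w_i(u,B)=q(u,B)\,w_{i-1}(u,B)+\sum_{v\in B}P(u,v)\,w_{i-1}(u,B\setminus\{v\}),
\]
which together give $rb=qc+j$. Both $\sum a$ and $\sum b$ equal the total jump rate $m$. The mean drift of $|A_t|$ is $\sum j-\sum a$, and it vanishes in equilibrium. The last two identities follow by summing the first two.
\end{proof}

We shall use the log-sum inequality $\sum_i y_i\ln(z_i/y_i)\le(\sum_i y_i)\ln(\sum_i z_i/\sum_i y_i)$ for non-negative $y_i,z_i$.

\begin{lemma}[Entropy balance]\label{lemEntropy}
We have $0<\pi<1$ and
\begin{equation}\label{entropy}
m\ln\frac{\pi}{1-\pi}\le\sum\Big(a\ln\frac ca+j\ln\frac{qc}{j}+b\ln\frac bc\Big).
\end{equation}
\end{lemma}

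\begin{proof}
Consider a jump $(A,u,B_0,\dots,B_G)$ that has positive rate in equilibrium. Then $a(u,B_0)=\nu(A)$ and $\nu(B_G)$ are positive. Since $u\notin B_G$, this gives $\pi<1$, while $\pi\ge1/N$ is clear. Also $b(u,B_i)>0$ for $1\le i\le G$, since the jump could have stopped after the $i$-th pick. Hence all $c(u,B_i)$ are positive, and
\[
\ln\frac{\nu(B_G)}{\nu(A)}=\ln\frac{c(u,B_0)}{a(u,B_0)}+\sum_{i=1}^G\ln\frac{c(u,B_i)}{c(u,B_{i-1})}+\ln\frac{b(u,B_G)}{c(u,B_G)}+\ln\frac{\nu(B_G)}{b(u,B_G)} .
\]
Sum this identity over all jumps, weighted with their rates. By stationarity the left-hand side gives $0$. Picks with $B_i=B_{i-1}$ contribute nothing, and so
\[
0=\sum a\ln\frac ca+\sum\sum_{v\in B}P(u,v)c(u,B\setminus\{v\})\ln\frac{c(u,B)}{c(u,B\setminus\{v\})}+\sum b\ln\frac bc+\sum b\ln\frac{\nu(B)}{b}.
\]
By the log-sum inequality, the inner sum over $v$ is at most $j\ln(qc/j)$. Since $\sum\nu(B)=\E[N-|A_{\rm eq}|]=N-m$, the same inequality bounds the last sum by $m\ln\frac{N-m}{m}=m\ln\frac{1-\pi}\pi$.
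\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{thmA}.}
By Lemma \ref{lemBalance} and the log-sum inequality, $\sum j\ln(qc/j)\le m\ln s=\sum b\ln s$. Wherever $c>0$ put $x:=sb/c\in[0,1]$, so that $a/c=1-x$. Then \eqref{entropy} gives
\begin{equation}\label{onevar}
\ln\frac{\pi}{1-\pi}\le r\sum\frac{c}{rm}\,f(x),\qquad f(x):=-(1-x)\ln(1-x)+\frac xs\ln x .
\end{equation}
The weights $c/(rm)$ sum to $1$, and under them $x$ has mean $s/r$.

a) Let $\ell$ be the tangent to $f$ at $s/r$. We compute
\[
f(s/r)=\frac{\ln s}r,\qquad f''(x)=\frac{1-rx}{sx(1-x)},\qquad f(x)-xf'(x)=-\ln(1-x)-\frac{rx}s .
\]
Thus $f$ is concave on $[1/r,1]$. This interval contains $s/r$, so $f\le\ell$ there. On $[0,1/r]$ the function $f$ is convex, and $\ell(0)=\ln r-1\ge0=f(0)$. Hence $f\le\ell$ on all of $[0,1]$. The right-hand side of \eqref{onevar} is therefore at most $rf(s/r)=\ln s$, which means $\pi\le s/r$. The matching lower bound on $\pi^*(r)$ was noted after \eqref{complete}.

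b) The function $g(x):=sf(x)/x$ has derivative $(rx+s\ln(1-x))/x^2$, which is positive on $(0,x_r)$ and negative on $(x_r,1)$. So $f(x)\le xg(x_r)/s$ on $[0,1]$. The right-hand side of \eqref{onevar} is then at most $g(x_r)=\ln x_r+r(1-x_r)$.

c) We return to \eqref{entropy}. If $qc=0$, then $j=b=0$. Otherwise, as $rb=qc+j$,
\[
j\ln\frac{qc}j+b\ln\frac bc=b\ln q+qc\,\psi\Big(\frac j{qc}\Big),\qquad\psi(y):=-y\ln y+\frac{1+y}r\ln\frac{1+y}r .
\]
The function $\psi$ is concave and $\psi(1/s)=0$. By Jensen's inequality and Lemma \ref{lemBalance}, the terms with $\psi$ have a non-positive sum. Next, $rb=qc+j$ gives, with $p_{\max}:=\max_{u,v}P(u,v)$,
\[
r\sum bq=\sum c\Big(q+\sum_{v\notin B}P(u,v)^2\Big)\le\sum c\,\big(q+p_{\max}(1-q)\big)=(s+p_{\max})m .
\]
Hence $\sum b\ln q\le m\ln\frac{s+p_{\max}}r$. Together with $\sum a\ln(c/a)\le m\ln r$ this proves the claim. \qed

\section{Comparison with the complete graph. Proof of Theorem \ref{thmB}}\label{secComparison}

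We first treat the case in which
\[
\sigma:=\min\{r,n\}
\]
is large; bounded $N$ is dealt with in Lemma \ref{lemSmall}. Until then we assume $\sigma\ge256$ and put $\eps:=\sigma^{-1/4}\le\frac14$. The letter $C$ stands for absolute constants, whose value may change from line to line.

For $f:[N]\to\mathbb R$ write $\av f=\frac1N\sum_vf(v)$ and $\|f\|=\av{f^2}^{1/2}$. The matrix $D:=P-U$ has zero diagonal and zero row sums. We measure its size at a vertex $v$ by
\[
d(v):=\sum_uD(u,v),\qquad z(v):=\Big(\sum_u\big(D(u,v)^2+D(v,u)^2\big)\Big)^{1/2},\qquad\delta(v):=\min\Big\{\eps,\ |d(v)|+\frac{z(v)}\eps\Big\}.
\]
Note that $\av d=0$ and $d\ge-1$. Let $W:=\{v:\delta(v)=\eps\}$.

A mutant at $v$ dies before it reproduces with probability $1/(1+\Phi(v))$, where $\Phi(v):=\sum_u\varphi(P(u,v))$. For $P=U$ we have $\Phi\equiv\lambda_1$. We define $\eta\ge0$ by
\begin{equation}\label{eta}
\Big\langle\frac1{1+\Phi}\Big\rangle=\frac1{1+\lambda_1}+\frac{\eta^2}r ;
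\end{equation}
the next proof shows that the last term is indeed non-negative.

\begin{lemma}[Immediate extinction]\label{lemFirst}
We have $\|\delta\|\le C\eta$ and $\av{(1+|d|)\1_W}\le C\eps^{-2}\eta^2$. In particular, $\eta>0$ if $P\ne U$.
\end{lemma}

\begin{proof}
By convexity, $\eta^2\ge r\av{\lambda_1-\Phi}/(1+\lambda_1)^2$. Apply \eqref{gap} with $p=1/n$. Since $\varphi'(1/n)=\lambda_1^2/r$ and $\lambda_1\ge1$, we get
\[
\eta^2\ge\frac1{4N}\sum_{u\ne v}\frac{D(u,v)^2}{1/s+P(u,v)} .
\]
The denominator is at most $3/\sigma+|D(u,v)|\le\eps^2+\min\{z(u),z(v)\}$. Hence $\av{z^2/(\eps^2+z)}\le8\eta^2$, and so
\begin{equation}\label{zbound}
\av{\min\{\eps,z/\eps\}^2}\le16\eta^2 .
\end{equation}
By concavity we also have $\Phi\le n\varphi((1+d)/n)$. With $\beta:=r+s/n$ this yields
\[
\frac1{1+\Phi}\ge1-\frac{r(1+d)}{1+\beta(1+d)}=\frac1{1+\lambda_1}-\frac{rd}{(1+\beta)^2}+\frac{r}{(1+\beta)^2}\,\frac{\beta d^2}{1+\beta(1+d)} .
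\]
Averaging, and using $1\le\beta\le2r-1$, we find $\av{d^2/(2+d)}\le4\eta^2$. Now $\min\{1,d^2\}\le3d^2/(2+d)$ and \eqref{zbound} give the first claim. The second follows from $\av{\1_W}\le\eps^{-2}\|\delta\|^2$ and $|d|\le1+3d^2/(2+d)$.
\end{proof}

An \emph{extinction path} is a sequence $\gamma=(k_0,\dots,k_T)$ with steps $\pm1$ such that $k_0=1$, $k_T=0$ and $1\le k_t\le n$ for $t<T$. Let $Q_\gamma(P)$ be the probability that the successive sizes of the beneficial set follow $\gamma$, when the mutant is placed uniformly. Then $1-\pi(P,r)=\sum_\gamma Q_\gamma(P)$, and \eqref{eta} is the contribution of $\gamma=(1,0)$.

\begin{proposition}[Longer extinction paths]\label{propPaths}
For every extinction path $\gamma$ of length $T\ge3$,
\[
Q_\gamma(P)\ge Q_\gamma(U)\big(1-C^T\sqrt\sigma\,\eta^2\big).
\]
\end{proposition}

We prepare the proof by introducing a chain of sets that is forced to follow $\gamma$. For a set $S$ of size $k\in[n]$ put
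\[
p:=\frac kn,\qquad p':=\frac{k-1}n,\qquad\kappa:=\frac{k(N-k)}n\ge1,\qquad x:=\frac{d(S)-D(S,S)}\kappa .
\]
Then $P(w,S)$ equals $p+D(w,S)$ for $w\notin S$, and $p'+D(w,S)$ for $w\in S$. Also $P(S^c,S)=\kappa(1+x)$.

Call $S$ \emph{good} if $\delta(S)<\eps/k$. A good set is disjoint from $W$, so $|d|\le\delta$ and $z\le\eps\delta$ on $S$. With Minkowski's inequality we obtain for good $S$
\begin{equation}\label{good}
\begin{gathered}
\sum_wD(w,S)^2\le\eps^2\delta(S)^2,\qquad\sum_wD(S,w)^2\le\eps^2\delta(S)^2,\\
|d(S)|\le\delta(S),\qquad|D(S,S)|\le k\eps\delta(S),\qquad|x|\le2k\delta(S)\le\tfrac12 .
\end{gathered}
\end{equation}

Fix $\gamma$. The \emph{guided chain} $(S_t)$ starts from a uniformly chosen singleton. Suppose that $t<T$ and that $S_t=S$ is good.
\begin{itemize}
\item If $k_{t+1}>k_t$, the chain adds $w\notin S$ with probability $P(w,S)/P(S^c,S)$.
\item If $k_{t+1}<k_t$, it removes a uniformly chosen $w\in S$.
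\end{itemize}
The chain is stopped at the first time $\tau<T$ at which $S_\tau$ is not good. If there is no such time, we put $\tau=\infty$. Since $k_t\le T$, fixed powers of $k_t$ and of $T$ can be absorbed in $C^T$.

\begin{lemma}[The guided chain is nearly uniform]\label{lemGuided}
Let $t<T$ and $f:[N]\to\mathbb R$.
\begin{itemize}
\item[a)] $\E[f(S_t)^2;\tau\ge t]\le C^T\|f\|^2$, and $\PP(\tau<\infty)\le C^T\eps^{-2}\eta^2$.
\item[b)] $|\E[d(S_t);\tau>t]|\le C^T\eps^{-2}\eta^2$.
\item[c)] $-C^T\eps^{-2}\eta^2\le\E[D(S_t,S_t);\tau>t]\le C^T\eps^2\eta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) In one step, $w$ is added with probability at most $2\sum_vP(w,v)\1_{\{v\in S_t\}}$. As $P$ is stochastic, induction gives $\PP(w\in S_t,\tau\ge t)\le3^t/N$ for all $w$. The first claim now follows from $f(S)^2\le|S|\sum_{v\in S}f(v)^2$. On $\{\tau=t\}$ we have $1\le(k_t\delta(S_t)/\eps)^2$, so the second claim follows from the first and Lemma \ref{lemFirst}.

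b) Let $\alpha_t$ be the smallest number such that $|\E[f(S_t);\tau>t]|\le\alpha_t\|f\|$ for all $f$ with $\av f=0$. We show that $\alpha_t\le C^T\eps^{-1}\eta$. By a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{killed}
\E[|f(S_t)|;\tau=t]\le C^T\eps^{-1}\eta\|f\| .
\end{equation}
Since $\E[f(S_0)]=0$, this bounds $\alpha_0$.

Now let $t+1<T$, and condition on $\tau>t$ and $S_t=S$. In a downward step, $f(S_{t+1})$ has mean $(1-1/k)f(S)$. In an upward step its mean is
\begin{equation}\label{upmean}
f(S)+\frac{g(S)-p'f(S)-\sum_{w\in S}D(w,S)f(w)}{\kappa(1+x)},\qquad g(v):=\1_{\{v\notin W\}}\sum_wP(w,v)f(w).
\end{equation}
The column sums $1+d(v)$ of $P$ are at most $2$ outside $W$, so $\|g\|^2\le2\|f\|^2$. Moreover, $\av g=-\av{f\,P(\cdot,W)}$ and $\|P(\cdot,W)\|^2\le\av{P(\cdot,W)}=\av{(1+d)\1_W}$. Thus $|\av g|\le C\eps^{-1}\eta\|f\|$ by Lemma \ref{lemFirst}.

The function $\tilde f:=(1-p'/\kappa)f+(g-\av g)/\kappa$ satisfies $\av{\tilde f}=0$ and $\|\tilde f\|\le3\|f\|$. By \eqref{good}, the mean \eqref{upmean} differs from $\tilde f(S)$ by at most
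\[
k|\av g|+Ck\,\delta(S)\sum_{v\in S}\big(|f(v)|+|g(v)|\big).
\]
By a), Lemma \ref{lemFirst} and the Cauchy--Schwarz inequality, this error has expectation at most $C^T\eps^{-1}\eta\|f\|$ on $\{\tau>t\}$. With \eqref{killed} at time $t+1$ we obtain $\alpha_{t+1}\le3\alpha_t+C^T\eps^{-1}\eta$ for both kinds of step. This gives the bound on $\alpha_t$.

Finally, on good sets $d$ agrees with $d^\circ:=d\1_{W^c}$. By Lemma \ref{lemFirst} we have $\|d^\circ\|\le C\eta$ and $|\av{d^\circ}|=|\av{d\1_W}|\le C\eps^{-2}\eta^2$. Taking $f=d^\circ-\av{d^\circ}$ proves b).

c) Put $u_t:=\E[D(S_t,S_t);\tau>t]$, so that $u_0=0$. Let $t+1<T$ and condition as in b). In a downward step we have $k\ge2$, and $D(S_{t+1},S_{t+1})$ has mean $(1-2/k)D(S,S)$. In an upward step we have $k\le N-2$. Because $D(S^c,S)+D(S,S^c)=d(S)-2D(S,S)$, the mean is then
\[
D(S,S)+\frac{p\,\big(d(S)-2D(S,S)\big)+\sum_{w\notin S}D(w,S)\big(D(w,S)+D(S,w)\big)}{\kappa(1+x)} .
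\]
Here $p/\kappa=1/(N-k)\le k/n\le k\eps^4$. By \eqref{good}, the mean therefore equals
\[
\Big(1-\frac2{N-k}\Big)D(S,S)+\frac{d(S)}{N-k}
\]
up to an error of at most $Ck^3\eps^2\delta(S)^2$. In both cases a) and b) give
\[
\big|\E[D(S_{t+1},S_{t+1});\tau>t]-\vartheta_tu_t\big|\le C^T\eps^2\eta^2\qquad\text{for some }\vartheta_t\in[0,1].
\]
To pass to $u_{t+1}$ we subtract the contribution of $\{\tau=t+1\}$. Every set $S'$ satisfies $-|S'|^2\eps^4\le D(S',S')\le|S'|$. So by a) this contribution lies between $-C^T\eps^2\eta^2$ and $C^T\eps^{-2}\eta^2$. Hence
\[
\vartheta_tu_t-C^T\eps^{-2}\eta^2\le u_{t+1}\le\vartheta_tu_t+C^T\eps^2\eta^2,
\]
and c) follows by iteration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propPaths}]
1. We change measure. Let $L_t$ be the probability that the jump chain of $X$ moves from $S_t$ to $S_{t+1}$, divided both by the probability of this move in the guided chain and by the probability of the jump $k_t\to k_{t+1}$ on the complete graph. Then
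\begin{equation}\label{change}
Q_\gamma(P)\ge Q_\gamma(U)\,\E\Big[\prod_{t<T}L_t;\ \tau=\infty\Big].
\end{equation}
Let $S=S_t$ be good, and let $w$ be the vertex that is added or removed. Write the total jump rate of $X$ in $S$ as $(\lambda_k+\mu_k)R$. Using $\lambda_k=r\kappa/(1+sp)$ and $\mu_k=k(1-p')/(1+sp')$, we find
\[
L_t=\frac{1+x}R\cdot\frac{1+sp}{1+sP(w,S)}\quad\text{(upward)},\qquad L_t=\frac1R\cdot\frac{1-P(w,S)}{1-p'}\cdot\frac{1+sp'}{1+sP(w,S)}\quad\text{(downward)}.
\]

2. We bound $R$. By \eqref{gap} and \eqref{good},
\begin{align*}
\sum_{v\notin S}\varphi(P(v,S))&\le\lambda_k+\varphi'(p)\big(d(S)-D(S,S)\big),\\
\sum_{v\in S}\big(1-\varphi(P(v,S))\big)&\le\mu_k-\varphi'(p')D(S,S)+s\varphi'(p')\eps^2\delta(S)^2 .
\end{align*}
For $k=1$ the second sum equals $\mu_1$. For $k\ge2$ we have $\varphi'(p')\le4\varphi'(p)$. Furthermore, $\varphi'(p)/\lambda_k\le1/(1+sp)$ and $s/(1+sp)\le\sigma$. Hence
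\[
\ln R\le R-1\le\zeta:=c_1d(S)+c_2D(S,S)+4\sigma\eps^2\delta(S)^2 ,
\]
with $c_1\in[0,1]$ and $|c_2|\le5$. Here and below, the coefficients $c_i$ depend on $S$ only through $k$.

3. We bound $\ln L_t$ from below. Note that $1/(1-p')=n/(N-k)\le k$, so $|D(w,S)|/(1-p')\le\eps^2$. We use $\ln(1+y)\le y$, and $\ln(1+y)\ge y-y^2$ for $|y|\le\frac12$. This gives $\ln L_t\ge\xi_t$, where
\[
\xi_t:=\begin{cases}\displaystyle x-x^2-\frac{sD(w,S)}{1+sp}-\zeta&\text{(upward)},\\[2ex]
\displaystyle-\frac{D(w,S)}{1-p'}-\frac{D(w,S)^2}{(1-p')^2}-\frac{sD(w,S)}{1+sp'}-\zeta&\text{(downward)}.\end{cases}
\]
In the two cases we have $D(w,S)\ge-p$ and $D(w,S)\ge-p'$, respectively. Also $-\zeta\le\eps+5\eps^2\le1$. Therefore $\xi_t\le3$.

4. We take conditional means. In an upward step, $D(w,S)$ has mean
\[
\frac{p\kappa x+\sum_{v\notin S}D(v,S)^2}{\kappa(1+x)}\le px+2\eps^2\delta(S)^2 .
\]
In a downward step it has mean $D(S,S)/k$. There $s/(1+sp')\le\sigma$ if $k\ge2$, while $D(w,S)=0$ if $k=1$. Since $\sigma\eps^2=\eps^{-2}$, in both cases the conditional mean of $\xi_t$ is at least
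\[
c_3d(S)+c_4D(S,S)-Ck^2\eps^{-2}\delta(S)^2,\qquad\text{with }|c_3|\le1,\quad-\sigma-6\le c_4\le6 .
\]
We apply Lemma \ref{lemGuided}, using the upper bound of part c) if $c_4<0$ and the lower bound otherwise. This gives $\E[\xi_t;\tau>t]\ge-C^T\eps^{-2}\eta^2$.

5. From $e^y\ge1+y$ and $\xi_t\le3$ we get
\[
\1_{\{\tau=\infty\}}\prod_{t<T}L_t\ge1+\sum_{t<T}\xi_t\1_{\{\tau>t\}}-(1+3T)\1_{\{\tau<\infty\}} .
\]
By step 4 and Lemma \ref{lemGuided}a), the right-hand side has expectation at least $1-C^T\eps^{-2}\eta^2$. As $\eps^{-2}=\sqrt\sigma$, the claim follows from \eqref{change}.
\end{proof}

It remains to consider populations of bounded size.

\begin{lemma}[Fixed population size]\label{lemSmall}
For each $N\ge3$ there is $r(N)<\infty$ such that $\pi(P,r)<\pi(U,r)$ for all $r\ge r(N)$ and $P\in\mathcal P_N\setminus\{U\}$.
\end{lemma}

\begin{proof}
Let $r\ge2N^3$, and suppose that $\pi(P,r)\ge\pi(U,r)$. By \eqref{complete},
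\[
\frac1N+\frac1r\ge1-\pi(P,r)\ge\Big\langle\frac1{1+\Phi}\Big\rangle\ge\frac1N+\frac1{N^3}\sum_{u\ne v}\frac{1-P(u,v)}{1+sP(u,v)} .
\]
So $1-P(u,v)\le\frac12+N^3P(u,v)$ for $u\neq v$. Thus $P$ lies in the compact convex set $\mathcal K\subset\mathcal P_N$ of matrices whose off-diagonal entries are at least $1/(4N^3)$.

The extinction probabilities $y(S)$, $\emptyset\ne S\ne[N]$, solve
\[
\sum_{w\notin S}\varphi(P(w,S))\big(y(S)-y(S\cup\{w\})\big)=\sum_{w\in S}\big(1-\varphi(P(w,S))\big)\big(y(S\setminus\{w\})-y(S)\big),
\]
with $y(\emptyset)=1$ and $y([N])=0$. Put $\theta:=1/r$, so that $\varphi(p)=p/(p+\theta(1-p))$ for $p>0$. The only argument of $\varphi$ that vanishes is $P(w,\{w\})$, and it does so identically. The coefficients of the system are therefore smooth in $(P,\theta)$ near $\mathcal K\times\{0\}$. At $\theta=0$ the system is triangular, with the unique solution $y(\{v\})=1/N$ and $y(S)=0$ for $|S|\ge2$. Hence $y$ is smooth near $\mathcal K\times\{0\}$.

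Let $\dot y$ be the derivative in $\theta$ at $0$, and put $\chi(u,v):=1/P(u,v)-1$. Differentiating the system gives $\dot y(S)=0$ for $|S|\ge3$, and
\[
(N-2)\,\dot y(\{u,v\})=\frac{\chi(u,v)+\chi(v,u)}N,\qquad N\dot y(\{v\})=\sum_{u\ne v}\Big(\frac{\chi(u,v)}N+\dot y(\{u,v\})\Big).
\]
Consequently $1-\pi(P,1/\theta)=1/N+\theta F(P,\theta)$, where $F$ is smooth and
\[
F(P,0)=\frac1{N^2(N-2)}\sum_{u\ne v}\Big(\frac1{P(u,v)}-1\Big).
\]
The Hessian of $F(\cdot,0)$ is positive definite on $\mathcal K$. By compactness, $F(\cdot,\theta)$ is strictly convex on $\mathcal K$ for all small $\theta$. It is also invariant under relabelling of the vertices. Its unique minimiser on $\mathcal K$ must then be invariant too, and so equals $U$.
\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{thmB}.}
By \eqref{rates}, on the complete graph a jump from $k\ge2$ goes down with probability at most $\mu_k/\lambda_k\le2/r$. A jump from $1$ goes down with probability at most $1/\lambda_1\le2/\sigma$. An extinction path of length $T=2i+1$ has $i$ downward steps of the first kind and one of the second, and there are at most $2^T$ such paths. For sufficiently large $\sigma$ this gives
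\[
\sum_{\gamma:\,T\ge3}C^TQ_\gamma(U)\le\frac2\sigma\sum_{i\ge1}(2C)^{2i+1}\Big(\frac2r\Big)^i\le\frac{C'}{r\sigma}
\]
with an absolute constant $C'$. From \eqref{eta} and Proposition \ref{propPaths} we conclude that
\[
\pi(U,r)-\pi(P,r)\ge\frac{\eta^2}r\Big(1-\frac{C'}{\sqrt\sigma}\Big).
\]
By Lemma \ref{lemFirst} there is thus an integer $\sigma_0$ such that the assertion holds whenever $r\ge\sigma_0$ and $N>\sigma_0$. Since $\mathcal P_2=\{U_2\}$, the theorem follows from Lemma \ref{lemSmall} with $r_*:=\max\{\sigma_0,r(3),\dots,r(\sigma_0)\}$. \qed

\section{Pairs around a large hub. Proof of Theorem \ref{thmC}}\label{secPairs}

We modify the Star of Islands of \cite{Allen} by giving the edges inside the islands a weight of their own. The separation of time scales is as in \cite{Allen}. Large hubs are used for Birth-death updating in \cite{PTCN}, and product martingales for stars in \cite{MGP}.

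Let $N=h+2\ell$ with $h\ge2$ and $\ell\ge1$. The graph consists of a \emph{hub}, which is a complete graph on $h$ vertices with unit weights, and of $\ell$ disjoint \emph{pairs}, each joined by an edge of weight $\omega$. Every hub vertex is joined to every pair vertex by an edge of weight $\eps$. Let $P_{\omega,\eps}$ be the resulting matrix.

\begin{lemma}[Weakly attached pairs]\label{lemPairs}
For each $r>1$ there is $\omega>0$ such that
\[
\liminf_{\eps\to0}\pi(P_{\omega,\eps},r)\ge\frac\ell N\big(1-r^{-h-1}\big).
\]
\end{lemma}

\begin{proof}
Call the hub and the pairs \emph{blocks}, and call a configuration \emph{settled} if each block carries a single type. A settled configuration that is not absorbing is left at a rate of order $\eps$, by a change at one vertex. With probability $1-O(\eps)$ the affected block then evolves like an isolated complete graph until it carries a single type again, and no other block changes in the meantime.

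In an isolated pair, either type wins with probability $\frac12$. In the isolated hub, a single beneficial individual wins with probability $\pi_h:=\pi(U_h,r)$. By \eqref{complete}, a single wildtype individual wins there with probability $r^{2-h}\pi_h$. Put
\[
\alpha:=\frac{2hr\pi_h}{h-1},\qquad\beta:=\frac h\omega,
\]
and let $k$ be the number of beneficial pairs. Recall that $\varphi'(0)=r$ and $\varphi'(1)=1/r$. As $\eps\to0$, the sequence of distinct settled configurations therefore converges to the jump chain of the process with the following rates.
\begin{itemize}
\item If the hub is wildtype, it changes its type at rate $k\alpha$, and $k$ decreases by one at rate $k\beta/r$.
\item If the hub is beneficial, it changes its type at rate $(\ell-k)\alpha r^{-h}$, and $k$ increases by one at rate $(\ell-k)\beta r$.
\end{itemize}
This finite chain is a.s.\ absorbed, so the absorption probabilities converge as well.

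Put $\theta:=r^{-h-1}$, and choose $\omega$ such that $\beta(r^{h+1}-1)=\alpha s$. Then
\[
\alpha\Big(\frac1r-1\Big)+\frac\beta r\Big(\frac1\theta-1\Big)=0\qquad\text{and}\qquad\alpha r^{-h}(r-1)+\beta r(\theta-1)=0 .
\]
So the function that equals $\theta^k$ for a wildtype hub, and $\theta^k/r$ for a beneficial hub, is harmonic. Starting from one beneficial pair and a wildtype hub, the limiting fixation probability is thus $(1-\theta)/(1-\theta^\ell/r)\ge1-\theta$. The initial mutant lies in a pair with probability $2\ell/N$, and takes it over with limiting probability $\frac12$. This proves the lemma.
\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{thmC}.}
For large $N$ choose $h\in\{\lceil\sqrt N\rceil,\lceil\sqrt N\rceil+1\}$ such that $N-h$ is even, and put $r_N:=1+N^{-1/4}$. Lemma \ref{lemPairs} provides $P_N$ with
\[
\pi(P_N,r_N)\ge\frac{N-h}{2N}\big(1-r_N^{-h-1}\big)-\frac1N ,
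\]
and the right-hand side tends to $\frac12$. For fixed $r>1$ we eventually have $r\ge r_N$. The monotonicity in Proposition \ref{propDual} then gives $\liminf_N\pi(P_N,r)\ge\frac12$. If $r<2$, then $\pi(U_N,r)\to1-1/r<\frac12$, which proves the last assertion. \qed

\end{document}
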